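\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Cl}{\mathcal{C}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Cyc}{Cyc}

\title{The orbit structure of $k$-wise independent\\ random mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterate a random mapping of an $n$-point set. If the mapping is uniform, an orbit closes after about $\sqrt n$ steps. How much of this survives when its values are only $k$-wise independent? For $k\le\sqrt n$ we show that the expected length of an orbit always lies between constant multiples of $k$ and $n/k$. Both ends are attained, and the length can be concentrated at any scale strictly in between. We also find the largest possible error in the expected number of periodic points. One consequence is that polylogarithmic independence does not suffice for the element distinctness algorithm of Beame, Clifford and Machmouchi: independence of order $\sqrt n$ is needed to guarantee its running time. Another is that a random polynomial of degree $d$ over $\mathbb F_q$ has on average $O(q/d+\sqrt q)$ periodic points and $\frac12\log q+O(1+q/d^2)$ cycles. The upper bounds come from a version of Kolmogorov's survival estimate that uses no Markov property. The examples come from rewiring a uniform mapping in a way that no $k$ of its values can detect.
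\end{abstract}

\section{Introduction}

Let $f$ be a random function from $[n]=\{1,\ldots,n\}$ to itself. Call $f$ \emph{$k$-independent} if its values at any $k$ distinct points are independent and uniformly distributed. This is a standard requirement on a hash function, and a random polynomial of degree less than $k$ over a field with $n$ elements satisfies it.

Fix a point $x$, and let $\rho_f(x)$ be the number of distinct points in the orbit $x,f(x),f^2(x),\ldots$. For a uniform mapping $\rho_f(x)$ has order $\sqrt n$. This is the basis of Pollard's rho method \cite{pollard} and of many algorithms that find collisions with little memory. Our question is: how long can the orbit be if we know only that $f$ is $k$-independent? The first $k$ steps have the same law as for a uniform mapping. After that, the values already seen may determine the whole of $f$, so the usual birthday calculation stops.

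A few special cases show the shape of the answer.
\begin{itemize}
\item If $k=\lfloor(\log n)^{10}\rfloor$, there is a $k$-independent mapping with $\E[\rho_f(x)]$ of order $(\log n)^{10}$, and another with $\E[\rho_f(x)]$ of order $n/(\log n)^{10}$. No smaller or larger order is possible.
\item If $k=\lfloor n^{1/3}\rfloor$, then for every $\alpha\in(1/3,2/3)$ there are $k$-independent mappings such that $\rho_f(x)/n^\alpha\to1$ in probability.
\item If $k/\sqrt n\to\infty$, then every $k$-independent mapping has on average $(1+o(1))\sqrt{\pi n/2}$ periodic points. If $k/\sqrt n$ stays bounded, this can fail.
\end{itemize}

The question has arisen in two places. Beame, Clifford and Machmouchi \cite{bcm} used orbits to decide whether a list of $n$ items contains a repetition, in time $n^{3/2}$ up to logarithmic factors and with logarithmic memory. Their algorithm assumes a uniformly random hash function, and they suggested that a family with polylogarithmic independence might do instead. Chen, Jin, Williams and Wu \cite{cjww}, and then Lyu and Zhu \cite{lyu_zhu}, removed the assumption by designing hash families of a different kind. For $k$-independence itself, \cite{cjww} observes that the analysis appears to need $k=\Omega(\sqrt n)$. We prove that the algorithm, and not just its analysis, has this requirement.

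Separately, Flynn and Garton \cite{flynn_garton} asked whether random polynomials of degree $d$ over $\mathbb F_q$ behave like uniform mappings. They counted the cycles of length at most $d$, and pointed out that their method cannot control longer cycles and so gives no useful bound on the time to a collision. We bound the long cycles using independence alone, and our bound is the best that independence can give.

Section \ref{results_sec} contains the full statements and a heuristic explanation, and Section \ref{discussion_sec} compares them with earlier work. We prove the bounds valid for all $k$-independent mappings in Section \ref{sieve_sec}. Section \ref{rewire_sec} introduces the rewiring construction, which we use in Section \ref{examples_sec} to build all of our examples.

\section{Results}\label{results_sec}

Throughout, $1\le k\le n$ and
\[K=\min(k,\lfloor\sqrt n\rfloor).\]
The letters $c$ and $C$ denote positive absolute constants whose values may change from line to line. We write $(n)_j=n(n-1)\cdots(n-j+1)$. Let $\Per(f)$ be the number of periodic points of $f$. Let $\Cyc(f)$ be its number of cycles, which is also the number of components of its graph. A random mapping is \emph{symmetric} if its law is invariant under conjugation by every permutation of $[n]$.

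The letter $F$ always denotes a uniform mapping of $[n]$. We use the following classical facts \cite{harris_b,kruskal,flajolet_odlyzko}. For integers $0\le t\le n$,
\begin{equation}\label{classical}
\P(\Per(F)>t)=\P(\rho_F(x)>t)=\prod_{i=1}^t\Big(1-\frac in\Big)\le e^{-t^2/2n}.
\end{equation}
The common mean is $\sqrt{\pi n/2}+O(1)$, and is at most $3\sqrt n$. Also $\E[\Cyc(F)]=\frac12\log n+O(1)$.

\subsection{Orbit lengths}

Our first theorem identifies, up to constants, the least and greatest possible expected length of an orbit.

\begin{thm}[Extreme orbit lengths]\label{mainthm}
Let $x\in[n]$.
\begin{enumerate}[(i)]
\item Every $k$-independent mapping $f$ satisfies
\[\frac K2\le\E[\rho_f(x)]\le\E\Big[\max_{y\in[n]}\rho_f(y)\Big]\le\frac{Cn}{K}\]
and
\[\E[\Per(f)]\le\E\,|f^t([n])|\le\frac{Cn}{\min(t,K)}\quad\text{for every }t\ge1.\]
\item There is a symmetric $k$-independent mapping for which, with probability at least $1/2$, the orbit of $x$ enters a cycle of length at least $cn/K$.
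\item There is a symmetric $k$-independent mapping $f$ such that
\[\P(\rho_f(x)>t)\le Ce^{-ct/K}\quad\text{for every }t\ge0.\]
\end{enumerate}
\end{thm}

Between the two extremes, the orbit length can be prescribed.

\begin{thm}[Intermediate orbit lengths]\label{anythm}
Suppose that $k=k(n)$ and $s=s(n)$ satisfy $s/k\to\infty$ and $sk/n\to0$. Then there are symmetric $k$-independent mappings $f_n$ of $[n]$ such that $\rho_{f_n}(1)/s\to1$ in probability.
\end{thm}

\subsection{Periodic points and random polynomials}

We next compare a $k$-independent mapping directly with a uniform one. The bounds cover the transition at $k\approx\sqrt n$.

\begin{thm}\label{perthm}
Every $k$-independent mapping $f$ satisfies
\[\big|\E[\Per(f)]-\E[\Per(F)]\big|\le\frac{Cn}{k}e^{-ck^2/n},\qquad
\big|\E[\Cyc(f)]-\E[\Cyc(F)]\big|\le\frac{Cn}{k^2}e^{-ck^2/n}.\]
Conversely, if $k\le n/12$ then there is a $k$-independent mapping $f$ with
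\[\E[\Per(f)]-\E[\Per(F)]\ge\frac{cn}{k}e^{-Ck^2/n}.\]
\end{thm}

Thus $k$-independence forces $\E[\Per(f)]\sim\sqrt{\pi n/2}$ if and only if $k/\sqrt n\to\infty$. In that case it also determines the limit law.

\begin{cor}\label{rayleighcor}
If $f_n$ is a $k(n)$-independent mapping of $[n]$ and $k(n)/\sqrt n\to\infty$, then $\P(\Per(f_n)>u\sqrt n)\to e^{-u^2/2}$ for every $u\ge0$.
\end{cor}

A uniformly chosen polynomial of degree exactly $d\le q$ over $\mathbb F_q$ is $d$-independent: condition on its leading coefficient and apply Lagrange interpolation to the other $d$ coefficients. Theorems \ref{mainthm} and \ref{perthm} therefore give the following, in every characteristic.

\begin{cor}[Random polynomials]\label{polycor}
Let $1\le d\le q$, and choose $f$ uniformly among the polynomials of degree $d$ over $\mathbb F_q$. Then the longest orbit of $f$ in $\mathbb F_q$ has expected length $O(q/d+\sqrt q)$, and
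\[\E[\Per(f)]=\sqrt{\frac{\pi q}2}+O\Big(1+\frac qd\,e^{-cd^2/q}\Big),\qquad
\E[\Cyc(f)]=\frac12\log q+O\Big(1+\frac q{d^2}\Big).\]
The implied constants are absolute.
\end{cor}

\begin{ex}
If $d=\lceil q^\alpha\rceil$ with $0<\alpha\le1/2$, then the mean number of periodic points and the mean length of the longest orbit are both $O(q^{1-\alpha})$. The mean number of cycles is asymptotic to $\frac12\log q$ as soon as $d/\sqrt{q/\log q}\to\infty$.
\end{ex}

\subsection{Element distinctness}

We recall the algorithm of \cite{bcm}. The input is a list $(a_1,\ldots,a_n)$ with entries in $[n']$. A \emph{trial} chooses a hash function $h:[n']\to[n]$ and $S$ independent uniform starting points in $[n]$, and follows their orbits under $i\mapsto h(a_i)$. The parameter $S$ is the available memory, up to logarithmic factors. A trial can detect that $a_u=a_v$ only if it reaches both $u$ and $v$. If there is exactly one such pair, $h$ is uniform and $S=1$, then a trial takes order $\sqrt n$ steps and reaches the pair with probability of order $1/n$.

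\begin{thm}\label{edthm}
Let $n'>n\ge2$. There are a $k$-independent function $h:[n']\to[n]$ and an input with exactly one pair $u\ne v$ satisfying $a_u=a_v$ such that, for every $S\ge1$,
\[\P(\text{a trial reaches both $u$ and $v$})\le\frac{CS^2K^2}{n^2}.\]
When $S=1$, independent trials repeated until one of them reaches both $u$ and $v$ take at least $cn^2/K$ steps in expectation.
\end{thm}

So if $k$ and $S$ are polylogarithmic, the algorithm can need $n^2/(\log n)^{O(1)}$ trials, which is essentially the cost of comparing all pairs.

\subsection{Heuristic explanation of the bounds}

This subsection is not used in the proofs.

The iterated preimages of a point under $F$ resemble a critical Galton-Watson tree with Poisson offspring. By Kolmogorov's estimate, such a tree survives for $\ell$ generations with probability of order $1/\ell$. Survival is not an event about a few values of $f$, because a surviving tree has about $\ell^2$ vertices and we are not told where they are. What $k$-independence does determine is the expected number of copies of each tree with at most $k$ edges.

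This is enough to study the small trees attached to a marked path, or \emph{spine}. Along $32m$ steps of the spine we expect $32m^2$ further points that join it within $m$ steps. If this number is about right, then the end of the spine has many preimages, and only $O(n/m)$ points can be so popular. If it is much too small, we charge the spine a quadratic penalty whose mean is at most about $1/4$, and try again further back with $m/2$ in place of $m$. Each failure costs a factor $2$ and gains a factor $4$. The lengths involved form a geometric series, so the whole argument uses only $O(\ell)$ values of $f$ at a time.

For the examples, follow the orbits of $\delta n/k^2$ sampled points under $F$, where $\delta$ is small. They cover order $\sqrt\delta\,n/k$ points, and consecutive mergers are typically much more than $k$ steps apart. Most of this graph can therefore be cut into disjoint unbranched paths with $k+1$ edges. Lay these side by side. The $k+1$ layers of edges are uniform bijections, and any $k$ of them say nothing about their composition. We may thus choose which entrance leads to which exit. One choice gives a cycle of length of order $n/k$, and another closes orbits after order $k$ steps.

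\section{Further discussion}\label{discussion_sec}

\subsection{Comparison with earlier bounds}

Following one orbit for $k$ steps shows that the expected number of points on cycles longer than $k$ is at most $ne^{-k^2/2n}$. This gives the right asymptotics for $\E[\Per(f)]$ once $k\ge\sqrt{2n\log n}$, but it is of order $n$ throughout the range $k=O(\sqrt n)$. The content of the upper bound in Theorem \ref{perthm} is the factor $1/k$.

For polynomials of degree $d<q-1$, Flynn and Garton \cite{flynn_garton} proved
\[\E[\Per(f)]\ge\tfrac56\min(d,\lfloor\sqrt q\rfloor)\qquad\text{and}\qquad\E[\Cyc(f)]\le\sum_{j=1}^{d+1}\frac1j+\frac q{d+2}.\]
Corollary \ref{polycor} replaces the last term by $O(q/d^2)$, and shows that their lower bound on periodic points has the right order when $d\ge\sqrt q$. Bellah, Garton, Tannenbaum and Walton \cite{bgtw} derived $\E[\Cyc(f)]=\frac12\log q+O(1)$ from an unproved heuristic. We obtain it whenever $d/\sqrt q$ is bounded below.

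When $d$ is fixed and $q$ is large, arithmetic methods give information that independence cannot; see Juul, Kurlberg, Madhu and Tucker \cite{jkmt} and Garton \cite{garton}. Heath-Brown \cite{heath_brown} used moments of the number of preimages to show that, for odd $q$, the orbit of $0$ under $aX^2+c$ has length $O(q/\log\log q)$. Our results say nothing new about bounded degrees, and so nothing about the quadratic polynomials in Pollard's original method.

The independence needed by other algorithms has been studied by, among others, P\u{a}tra\c{s}cu and Thorup \cite{patrascu_thorup} and Knudsen and St\"ockel \cite{knudsen_stockel}. Like their lower bounds for general $k$-independent families, Theorem \ref{edthm} concerns what independence guarantees. It does not rule out that a particular family, such as polynomials, performs well.

\subsection{Related techniques}

Bounding a quantity above by a polynomial of low degree is the standard way to use limited independence; see for example \cite{bgp}. Our quadratic penalties are in the manner of Selberg's sieve. Looking at a tree from a marked path is the size-biasing method of Lyons, Pemantle and Peres \cite{lpp}, and the first step of Lemma \ref{mixlem} is an elementary many-to-few formula \cite{harris_roberts}. Harris, Johnston and Roberts \cite{hjr} remove the dependence caused by the total population size by integrating a product along the spines over an auxiliary parameter. Their integral is a Laplace transform; the one in Lemma \ref{mixlem} is the Cauchy integral of analytic depoissonisation \cite{jacquet_szpankowski}.

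Kozma and Nachmias \cite{kozma_nachmias} prove a survival estimate for critical percolation by an induction over scales that separates large volumes from small ones. They handle small volumes by restarting the exploration from a thin level. That step is not available to us, since a $k$-independent mapping may have no randomness left after a short exploration.

Lemma \ref{linelem} is the analogue for mappings of a construction of the uniform tree by Aldous \cite{aldous}. The rewiring rests on the familiar fact that any $k$ of $k+1$ uniform group elements with a prescribed product are independent. A deterministic relative is the theorem of Spinoza and West \cite{spinoza_west} that counts of $k$-vertex induced subgraphs cannot detect rearrangements of long paths and cycles.

\section{Spines and a sieve}\label{sieve_sec}

A \emph{path of length $p$} is a tuple $\y=(y_0,\ldots,y_p)$ of distinct points with $f(y_i)=y_{i-1}$ for $1\le i\le p$. We call $y_0$ its \emph{end}. Let $H_p(f)$ be the number of points that are the end of some path of length $p$; this is nonincreasing in $p$. All of our upper bounds follow from the next estimate.

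\begin{prop}\label{kolprop}
If $f$ is $k$-independent and $1\le\ell\le k$, then
\[\E[H_\ell(f)]\le\frac{Cn}{\ell}e^{-c\ell^2/n}.\]
\end{prop}

Say that a function $\Psi$ of $f$ has \emph{degree at most $d$} if it is a linear combination of indicators of events $\{f(x_1)=x_1',\ldots,f(x_i)=x_i'\}$ with $i\le d$. The degree of a product is at most the sum of the degrees. If $\Psi$ has degree at most $k$ and $f$ is $k$-independent, then $\E[\Psi(f)]=\E[\Psi(F)]$. We will bound $H_\ell$ by a function of degree at most $\ell$, and then estimate its mean under $F$.

For $\ell<256$ the proposition follows from $H_\ell\le n$. If $\ell\ge256$ and $\ell>n/4$, it follows from the case $\lfloor n/4\rfloor$, which is at least $\ell/5$. Until the proposition is proved we therefore assume that
\[256\le\ell\le n/4.\]

\subsection{An upper bound of low degree}

Let $J\ge0$ be the largest integer with $2^{J+8}\le\ell$. Set
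\[p_{J+1}=\lceil\ell/2\rceil,\qquad p_j=p_{j+1}+32\cdot2^j\quad(0\le j\le J),\]
and call $W_j=\{p_{j+1},\ldots,p_j-1\}$ the $j$th \emph{window}. The windows become shorter as we move away from the end of a path. Note that
\begin{equation}\label{budget}
p_0+2\sum_{j=0}^J2^j\le\lceil\ell/2\rceil+68\cdot2^J\le\ell.
\end{equation}

Let $\y=(y_0,\ldots,y_p)$ be a tuple of distinct points with $p\ge p_j$. A \emph{$j$-twig} of $\y$ is a sequence $(z_1,\ldots,z_a)$ of distinct points outside $\y$, with $1\le a\le2^j$, such that $f(z_1)=y_i$ for some $i\in W_j$ and $f(z_t)=z_{t-1}$ for $2\le t\le a$. Let $Y_j(\y)$ be the number of $j$-twigs. It has degree at most $2^j$, and depends only on the values of $f$ outside $\y$.

If $\y$ is a path, then
\begin{equation}\label{truncate}
Y_j(\y)=Y_j(y_0,\ldots,y_{p_j}).
\end{equation}
Indeed, for $i>p_j$ the orbit of $y_i$ first meets the shorter path at $y_{p_j}$, and $p_j\notin W_j$. So no $j$-twig of the shorter path contains $y_i$.

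Define
\[\mu_j=32\cdot4^j,\qquad w_j(\y)=4\Big(1-\frac{Y_j(\y)}{\mu_j}\Big)^2,\]
and, for $0\le j\le J+1$ and $p_j\le p\le p_0$,
\[A(p,j)=\sum_{\text{paths $\y$ of length $p$}}\ \prod_{l=j}^Jw_l(\y).\]
An empty product equals $1$. By \eqref{budget}, each $A(p,j)$ has degree at most $\ell$.

\begin{lem}\label{sievelem}
For every mapping $f$,
\[H_\ell(f)\le A(p_0,0)+\sum_{j=0}^J\frac2{\mu_j}\sum_{p_{j+1}<p<p_j+2^j}A(p,j+1).\]
\end{lem}

\begin{proof}
Since $p_0-p_j=32(2^j-1)$, all the lengths $p$ that appear are at most $p_0$. The right-hand side is a sum of non-negative contributions from paths. Fix a point counted by $H_\ell$, and a path $\y$ of length $p_0$ ending there. We show that the paths with this end contribute at least $1$.

Call window $j$ \emph{rich} if $Y_j(\y)\ge\mu_j/2$. If it is not rich then $w_j(\y)\ge1$. So if no window is rich, $\y$ itself contributes at least $1$ to $A(p_0,0)$.

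Otherwise let $j$ be the largest index of a rich window. Each $j$-twig $(z_1,\ldots,z_a)$, with $f(z_1)=y_i$, gives a path
\[\y'=(y_0,\ldots,y_i,z_1,\ldots,z_a)\]
whose length lies strictly between $p_{j+1}$ and $p_j+2^j$. Different twigs give different paths. The paths $\y'$ and $\y$ agree up to index $p_{j+1}$, so \eqref{truncate} gives $w_l(\y')=w_l(\y)\ge1$ for every $l>j$. We have found at least $\mu_j/2$ paths, each contributing at least $2/\mu_j$.
\end{proof}

\subsection{Decoupling the windows}

Under $F$ the variables $Y_l(\y)$ are dependent, because the windows compete for the same points. We now express their joint moments through independent branching processes.

For $\lambda\ge0$, attach an independent Galton-Watson tree with Poisson$(\lambda)$ offspring to each index in $W_0\cup\cdots\cup W_J$. Let $\tilde Y_l$ be the total number of vertices in generations $1,\ldots,2^l$ of the trees attached to $W_l$, and put
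\[\phi_l(\lambda)=\E\big[4(1-\tilde Y_l/\mu_l)^2\big].\]
If $Z_0=1,Z_1,\ldots$ are the generation sizes of one tree, then the martingale differences $Z_a-\lambda Z_{a-1}$ have variance $\lambda^a$, and
\[\sum_{a=1}^m(Z_a-\lambda^a)=\sum_{a=1}^m(Z_a-\lambda Z_{a-1})(1+\lambda+\cdots+\lambda^{m-a}).\]
With $m=2^l$ we have $|W_l|=32m$ and $\mu_l=32m^2$, so
\begin{equation}\label{phi}
\phi_l(\lambda)=4\Big(1-\frac1m\sum_{a=1}^m\lambda^a\Big)^2+\frac1{8m^3}\sum_{a=1}^m\lambda^a(1+\lambda+\cdots+\lambda^{m-a})^2.
\end{equation}
This is a polynomial, and we use \eqref{phi} to define it for complex $\lambda$.

\begin{lem}\label{mixlem}
Fix a tuple $\y$ of $p+1$ distinct points with $p_j\le p\le p_0$, and let $N=n-p-1$. For the uniform mapping,
\[\E\Big[\prod_{l=j}^Jw_l(\y)\Big]=\frac{N!}{2\pi N^N}\int_{-\pi}^\pi e^{Ne^{i\theta}-iN\theta}\prod_{l=j}^J\phi_l\Big(\frac Nne^{i\theta}\Big)\,d\theta.\]
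\end{lem}

\begin{proof}
Consider a monomial $Y_{l_1}(\y)\cdots Y_{l_d}(\y)$. It counts $d$-tuples of twigs, which may overlap. The union of such a tuple is a forest rooted on $\y$, with marks $1,\ldots,d$ at the last points of the twigs. Group the tuples by the isomorphism type of this marked forest, with roots held fixed. There are finitely many types. Every non-root vertex lies between a mark and a root, so a marked forest has no non-trivial automorphism. Tuples of a given type therefore correspond exactly to embeddings of that forest.

If the forest has $v$ non-root vertices, its expected number of embeddings under $F$ is $(N)_vn^{-v}$. Its expected number of embeddings in the Galton-Watson trees is $\lambda^v$, because the $a$th factorial moment of the offspring law is $\lambda^a$. Hence the mean of any polynomial in the $Y_l(\y)$ is obtained from the mean of the same polynomial in the $\tilde Y_l$ by replacing each $\lambda^v$ with $(N)_vn^{-v}$.

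By Cauchy's formula for the coefficient of $\zeta^N$ in $\zeta^ve^\zeta$,
\[\frac{(N)_v}{n^v}=\frac{N!}{2\pi N^N}\int_{-\pi}^\pi e^{Ne^{i\theta}-iN\theta}\Big(\frac Nne^{i\theta}\Big)^v\,d\theta\quad\text{for all }v\ge0.\]
Finally, the $\tilde Y_l$ are independent, so the polynomial in $\lambda$ that corresponds to $\prod_lw_l(\y)$ is $\prod_l\phi_l(\lambda)$.
\end{proof}

\begin{lem}\label{Alem}
For the uniform mapping, $0\le j\le J+1$ and $p_j\le p\le p_0$,
\[\E[A(p,j)]\le Cn\,4^{-(J+1-j)}e^{-\ell^2/9n}.\]
\end{lem}

\begin{proof}
Suppose that $|\lambda|\le1$. Since $|1-\lambda^a|\le\min(2,a|1-\lambda|)$, formula \eqref{phi} gives
\[|\phi_l(\lambda)|\le4\min(2,2^l|1-\lambda|)^2+\frac18.\]
This is at most $1/4$ if $2^l|1-\lambda|\le1/8$, and is always at most $2^7/4$. If exactly $t\ge1$ of the indices $l\in\{0,\ldots,J\}$ satisfy $2^l|1-\lambda|>1/8$, then the smallest is $J-t+1$, and so $2^t<16\cdot2^J|1-\lambda|\le\ell|1-\lambda|$. Therefore
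\begin{equation}\label{prodbound}
\prod_{l=j}^J|\phi_l(\lambda)|\le4^{-(J+1-j)}\big(1+\ell|1-\lambda|\big)^7.
\end{equation}

Put $u=\ell/\sqrt n$. We have $\ell/2\le p\le\ell$, and $N=n-p-1$ lies between $n/2$ and $n$. For $\lambda=(N/n)e^{i\theta}$,
\[1+\ell|1-\lambda|\le1+\frac{\ell(p+1)}n+\ell|\theta|\le C(1+u^2)(1+\sqrt n|\theta|).\]
Stirling's formula and the inequality $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$ give
\[\frac{N!}{2\pi N^N}\big|e^{Ne^{i\theta}}\big|\le C\sqrt n\,e^{-n\theta^2/\pi^2}.\]
Inserting these two bounds and \eqref{prodbound} into Lemma \ref{mixlem}, we get
\[\E\Big[\prod_{l=j}^Jw_l(\y)\Big]\le C\,4^{-(J+1-j)}(1+u^2)^7.\]
The event that $\y$ is a path depends only on the values of $F$ on $\y$, so it is independent of the weights. The expected number of paths of length $p$ is $(n)_{p+1}n^{-p}\le ne^{-p^2/2n}\le ne^{-u^2/8}$. The lemma follows because $(1+u^2)^7e^{-u^2/8}\le Ce^{-u^2/9}$.
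\end{proof}

\begin{proof}[Proof of Proposition \ref{kolprop}]
The right-hand side in Lemma \ref{sievelem} has degree at most $\ell\le k$, so we may compute its mean under $F$. The $j$th inner sum has fewer than $33\cdot2^j$ terms, and $(2/\mu_j)\cdot33\cdot2^j\le3\cdot2^{-j}$. By Lemma \ref{Alem},
\[\E[H_\ell(f)]\le Cne^{-\ell^2/9n}\Big(4^{-(J+1)}+3\sum_{j=0}^J2^{-j}4^{-(J-j)}\Big)\le Cn2^{-J}e^{-\ell^2/9n}.\]
Since $2^J>\ell/512$, this is the required bound.
\end{proof}

\subsection{Proofs of the general bounds}

Let $\Per_\ell(f)$ be the number of points on cycles of length at most $\ell$. It has degree at most $\ell$, as does the number of such cycles. For $k$-independent $f$ and $\ell\le k$,
\begin{equation}\label{short}
\E[\Per_\ell(f)]=\sum_{j=1}^\ell\frac{(n)_j}{n^j}\le\ell.
\end{equation}
Every point on a longer cycle is the end of a path of length $\ell$, so
\begin{equation}\label{long}
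0\le\Per(f)-\Per_\ell(f)\le H_\ell(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}(i)]
The indicator of $\{\rho_f(x)>t\}$ has degree at most $t$. For $0\le t<K$ its mean is therefore given by \eqref{classical}, and is at least $1-t(t+1)/2n\ge1/2$. Summing over $t$ gives $\E[\rho_f(x)]\ge K/2$.

Now let $t\ge1$ and $\ell=\min(t,K)$. If $y,f(y),\ldots,f^\ell(y)$ are not all distinct, then $f^\ell(y)$ lies on a cycle of length at most $\ell$. Thus
\[\Per(f)\le|f^t([n])|\le|f^\ell([n])|\le H_\ell(f)+\Per_\ell(f).\]
By Proposition \ref{kolprop} and \eqref{short}, the right-hand side has mean at most $Cn/\ell+\ell$, and $\ell\le n/\ell$. The bound on the longest orbit follows from $\max_y\rho_f(y)\le K+|f^K([n])|$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{perthm}]
Cycles of length at most $k$ make the same contribution to the means for $f$ and for $F$. By \eqref{long}, longer cycles contribute between $0$ and $H_k$ to $\Per$, and between $0$ and $H_k/k$ to $\Cyc$. Apply Proposition \ref{kolprop} to both $f$ and $F$.
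\end{proof}

\begin{proof}[Proof of Corollary \ref{rayleighcor}]
Choose $\ell=\ell(n)$ with $\ell/\sqrt n\to\infty$ and $k/\ell\to\infty$. By \eqref{long} and Markov's inequality, $\P(\Per\ne\Per_\ell)\le Cn/\ell^2\to0$ for both $f_n$ and $F$. By \eqref{classical}, $\Per(F)/\sqrt n$ converges to the Rayleigh law, whose tail is $e^{-u^2/2}$, and has bounded moments of every order. Hence every moment of $\Per_\ell(F)/\sqrt n$ converges to the corresponding Rayleigh moment.

For fixed $j$ and large $n$, the function $(\Per_\ell)^j$ has degree at most $k$. So the moments of $\Per_\ell(f_n)/\sqrt n$ have the same limits. The Rayleigh law is determined by its moments, and the result follows.
\end{proof}

\section{Rewiring a uniform mapping}\label{rewire_sec}

In this section we build a large family of $k$-independent mappings. We first label a uniform mapping so that the orbits of a sample are easy to see, and then change how the unbranched pieces of those orbits are joined.

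\subsection{Orbits in order of discovery}

Let $b=k+2$, and let $M\ge1$ be an integer such that $r=Mb+1\le n$. Take independent uniform points $\xi_1,\ldots,\xi_n$ of $[n]$ and define
\[G(j)=\begin{cases}\min(\xi_j,j+1)&\text{if }j<r,\\ \xi_j&\text{if }j\ge r.\end{cases}\]
Let $\Pi$ be a uniform permutation of $[n]$, independent of $G$.

\begin{lem}\label{linelem}
The mapping $\Pi G\Pi^{-1}$ is uniform.
\end{lem}

The short proof is in the appendix.

Write $R=\{1,\ldots,r-1\}$, and let $g$ be the restriction of $G$ to $R$. A pair $(j,j')$ with $1\le j'\le j<r$ is a \emph{possible jump}, with \emph{endpoints} $j$ and $j'$. It is a \emph{jump} if $G(j)=j'$. Each point of $R$ is an endpoint of exactly $Mb$ possible jumps. Any $t$ distinct possible jumps are all jumps with probability at most $n^{-t}$.

Divide $R$ into $M$ consecutive \emph{blocks} of length $b$, and write $\langle i,a\rangle=(i-1)b+a$ for the $a$th point of block $i$. A block is \emph{clean} if it contains no endpoint of a jump. Let $\Cl$ be the set of indices of clean blocks. For $i\in\Cl$, the map $g$ moves each point of block $i$ one place to the right, and for $a\ge2$ the only $g$-preimage of $\langle i,a\rangle$ is $\langle i,a-1\rangle$.

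\subsection{Permuting the exits}

A \emph{wiring rule} assigns to each possible $g$ a permutation $\pi$ of $\Cl$. Given such a rule, define
\[G_\pi(ib)=\pi(i)b+1\quad\text{for }i\in\Cl,\]
and let $G_\pi$ agree with $G$ elsewhere. In words, an orbit leaving the clean block $i$ continues as though it had left block $\pi(i)$.

\begin{prop}\label{wireprop}
For every wiring rule, $f=\Pi G_\pi\Pi^{-1}$ is symmetric and $k$-independent.
\end{prop}

\begin{proof}
Symmetry is clear. For $1\le a\le b$, define the \emph{layer} $L_a=\{\langle i,a\rangle:i\in\Cl\}$. Let $\Gamma$ be the group of permutations of $[n]$ that preserve each layer and fix all other points. It depends only on $g$. Given $G$ and $\Pi$, choose $\Sigma$ uniformly from $\Gamma$.

The permutation $\Pi\Sigma$ is uniform and independent of $G$. So conjugating $G_\pi$ by $\Pi\Sigma$ gives a copy of $f$, while conjugating $G$ by $\Pi\Sigma$ gives a uniform mapping, by Lemma \ref{linelem}. It therefore suffices to prove the following: given $g$ and $\Pi$, for every set $Q$ of at most $k$ points, the restrictions to $Q$ of
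\[\Sigma G_\pi\Sigma^{-1}\quad\text{and}\quad\Sigma G\Sigma^{-1}\]
have the same law.

At points $j\ge r$ both maps take the values $\Sigma(\xi_j)$. These are independent, uniform, and independent of $(g,\Pi,\Sigma)$. On $R$ both maps are determined by $(g,\Sigma)$. We may thus assume that $Q\subseteq R$.

Choose $a\in\{1,\ldots,k+1\}$ with $Q\cap L_a=\emptyset$, and note that $a<b$. Let $\tau\in\Gamma$ send $\langle i,a'\rangle$ to $\langle\pi(i),a'\rangle$ for $i\in\Cl$ and $a'>a$, and fix everything else. We claim that
\begin{equation}\label{intertwine}
\tau G_\pi(v)=G\tau(v)\quad\text{for all }v\in R\setminus L_a.
\end{equation}
There are three cases.
\begin{itemize}
\item If $v=\langle i,a'\rangle$ with $i\in\Cl$ and $a<a'<b$, both sides equal $\langle\pi(i),a'+1\rangle$.
\item If $v=\langle i,b\rangle$ with $i\in\Cl$, both sides equal $\pi(i)b+1$. Here we use that this point is either $r$ or the first point of a block, so it is fixed by $\tau$.
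\item Otherwise $v$ lies outside $L_a\cup\cdots\cup L_b$. Then $\tau(v)=v$ and $G_\pi(v)=G(v)$. The point $G(v)$ lies outside $L_{a+1}\cup\cdots\cup L_b$, so it too is fixed by $\tau$.
\end{itemize}

Since $\Sigma^{-1}(Q)\subseteq R\setminus L_a$, equation \eqref{intertwine} shows that
\[\Sigma G_\pi\Sigma^{-1}=(\Sigma\tau^{-1})\,G\,(\Sigma\tau^{-1})^{-1}\quad\text{on }Q.\]
The permutation $\Sigma\tau^{-1}$ is again uniform on $\Gamma$, which gives the required equality of laws.
\end{proof}

\section{Long and short orbits}\label{examples_sec}

It remains to choose wiring rules. Except in Section \ref{twoblock_sec}, we take a parameter $\eps\in(0,1/2]$ with $\eps n\ge b^2$, and set
\[M=\lfloor\eps n/b^2\rfloor,\qquad\gamma=\frac{|R|}n=\frac{Mb}n.\]
Then $r\le n$ and $\eps/2b\le\gamma\le\eps/b$. A given block fails to be clean with probability at most $b\cdot Mb/n\le\eps$.

\subsection{Entering the rewired set}

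The orbit of a given point $x$ under $f=\Pi G_\pi\Pi^{-1}$ is a relabelled copy of the orbit of $V=\Pi^{-1}(x)$ under $G_\pi$. The point $V$ is uniform and independent of $G$. We can generate its orbit from $g$ and an independent sequence $U_1,U_2,\ldots$ of independent uniform points. Set $V=U_1$, and whenever the orbit reaches a point $j\ge r$ for the first time, use the next term of the sequence as $\xi_j$.

Let $V_1$ and $V_2$ be the first two terms of the sequence that lie in $R$. Let $T_1$ be the number of terms before $V_1$, and $T_2$ the number between $V_1$ and $V_2$. Then $V_1$ and $V_2$ are uniform on $R$ and independent of $g$, and
\begin{equation}\label{geom}
\P(T_i\ge t)=(1-\gamma)^t\quad\text{for integers }t\ge0.
\end{equation}
The first $T_1$ terms contain a repetition with probability at most
\begin{equation}\label{repeat}
\sum_{t\ge1}(1-\gamma)^t\frac tn\le\frac1{\gamma^2n}\le\frac{4b^2}{\eps^2n}.
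\end{equation}
If they do not, the orbit visits exactly these $T_1$ points and then enters $R$ at $V_1$.

\subsection{Cycles of a prescribed length}

\begin{lem}\label{cyclelem}
For each integer $m\ge1$ there is a wiring rule such that, with probability at least
\[1-2\eps-\frac mM-\frac{4b^2}{\eps^2n},\]
the orbit of $V$ consists of $T_1$ points followed by a cycle of length $mb$.
\end{lem}

\begin{proof}
Call block $i\ge2$ \emph{free} if blocks $i-1$ and $i$ are both clean. Divide the free blocks into groups of $m$, with at most $m-1$ left over. For each group $i_1,\ldots,i_m$ set
\[\pi(i_1)=i_2-1,\quad\ldots,\quad\pi(i_{m-1})=i_m-1,\quad\pi(i_m)=i_1-1.\]
This is an injection from a subset of $\Cl$ into $\Cl$, so we can extend it to a permutation of $\Cl$. Under $G_\pi$ each group forms a cycle of length $mb$.

Apart from block $1$, a block that is not free is unclean or follows an unclean block. The expected number of blocks outside the groups is therefore at most $m+2\eps M$. So $V_1$ lies in a group with probability at least $1-m/M-2\eps$. Combine this with \eqref{repeat}.
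\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(ii)]
Take $\eps=1/50$. There is a constant $c_0\in(0,1)$ such that $k\le c_0\sqrt n$ implies $M\ge10$ and $4b^2/(\eps^2n)\le1/10$. For such $k$, apply Lemma \ref{cyclelem} with $m=\lceil M/4\rceil$. The probability there is at least $1/2$, and since $b\le3k$ the cycle has length
\begin{equation}\label{longcycle}
mb\ge\frac{\gamma n}4\ge\frac n{1200k}.
\end{equation}

If $k>c_0\sqrt n$ then $n/K\le C\sqrt n$, and we use $F$ itself. The probability that the orbit of $x$ enters a cycle of length exactly $j$ is $\sum_{t\ge j}\P(\rho_F(x)\ge t)/n\le3/\sqrt n$. So that cycle has length at least $\sqrt n/6$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anythm}]
Let $\eps=\eps(n)\to0$ so slowly that $k/(\eps s)\to0$ and $sk/(\eps n)\to0$. Multiplying these gives $b^2/(\eps^2n)\to0$, and in particular $M\to\infty$. Take $m=\lceil s/b\rceil$, so that $mb\sim s$ and $m/M\sim sb/(\eps n)\to0$. By Lemma \ref{cyclelem}, the orbit has length $T_1+mb$ with probability tending to $1$. Finally $\E[T_1]\le2b/\eps=o(s)$.
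\end{proof}

\subsection{Closing every orbit quickly}

For Theorem \ref{mainthm}(iii) we must also control the orbits that enter unclean blocks. Take $\eps=1/50$ and arrange the blocks in a circle, with block $M$ next to block $1$. For $i\in\Cl$, let $\pi(i)$ be the previous clean block in this cyclic order.

The clean blocks divide the circle into \emph{cells}, each consisting of a possibly empty run of unclean blocks followed by one clean block. If no block is clean, the whole circle is one cell. Our rule sends the end of a cell back to its beginning, or to $r$. Thus every step of $G_\pi$ from a point of $R$ stays in the same cell, follows a jump, or goes to $r$.

For $v\in R$, let $\sigma(v)$ be the number of distinct points that the orbit of $v$ visits before it first leaves $R$. If it never leaves, we count the whole orbit.

\begin{lem}\label{celllem}
For every $v\in R$ and every integer $t\ge1$, we have $\P(\sigma(v)>4tb)\le2^{-t}$.
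\end{lem}

\begin{proof}
Define a deterministic graph whose nodes are the possible jumps, together with a root whose only endpoint is $v$. Two nodes are adjacent if an endpoint of one and an endpoint of the other lie in the same block or in neighbouring blocks on the circle. Every degree is at most $\Delta=6b\cdot Mb\le6\eps n$. Keep only the root and the actual jumps, and let $D$ be the number of jumps in the component of the root.

A connected set of $t+1$ nodes containing the root has a spanning tree. There are at most $4^t$ rooted plane trees with $t$ edges, so there are at most $(4\Delta)^t$ such sets. Hence
\[\P(D\ge t)\le(4\Delta/n)^t\le(24\eps)^t\le2^{-t}.\]

If the cell of $v$ has no unclean block, then $\sigma(v)\le b$. Suppose that it has one. The unclean blocks of a cell are consecutive, so the jumps with an endpoint in any given cell form a connected set. For the cell of $v$, this set is adjacent to the root. The orbit changes cell only along a jump with an endpoint in both cells. It follows that every jump touching a cell visited before the orbit leaves $R$ belongs to the component of the root.

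These cells therefore contain at most $2D$ unclean blocks. Each of them contains at least one unclean block and at most one clean block, so $\sigma(v)\le4Db$. In either case $\sigma(v)>4tb$ implies $D\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(iii)]
If $b^2>n/50$ then $K\ge c\sqrt n$, and $F$ has the required tail by \eqref{classical}. Otherwise $K=k$, and we use the rule above.

An orbit can leave $R$ only through $r$. So after the orbit of $V$ has entered $R$ for a second time, it either stays there or returns to a point it has already visited. Its length is therefore at most
\[T_1+\sigma(V_1)+1+T_2+\sigma(V_2).\]
We have $\gamma\ge1/(100b)$ and $b\le3k$, and $V_1,V_2$ are independent of $g$. The result follows from \eqref{geom} and Lemma \ref{celllem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edthm}]
Let $f$ be the mapping of Theorem \ref{mainthm}(iii). Let $h$ equal $f$ on $[n]$, and give it independent uniform values on $[n']\setminus[n]$. Then $h$ is $k$-independent. Fix $u\ne v$, and take $a_u=a_v=n+1$ and $a_i=i$ for all other $i$.

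Let $\mathcal O$ be the union of the $f$-orbits of the $S$ starting points and of $h(n+1)$. This set is closed under $i\mapsto h(a_i)$, so it contains every point that the trial reaches. The $S+1$ initial points are uniform and independent of each other and of $f$, and $f$ is symmetric. Hence the law of $\mathcal O$ is invariant under permutations of $[n]$, and
\[\P(u,v\in\mathcal O)=\frac{\E[|\mathcal O|(|\mathcal O|-1)]}{n(n-1)}\le\frac{(S+1)^2\,\E[\rho_f(1)^2]}{n(n-1)}\le\frac{CS^2K^2}{n^2}.\]

Now let $S=1$, and let $x_0,x_1,\ldots$ be the orbit followed in a trial. For $t\le k$, the probability that $a_{x_0},\ldots,a_{x_t}$ are distinct is the same as for a uniform hash function, and is at least $1-t(t+1)/n$. This is at least $3/4$ when $t<K/2$. A trial thus takes at least $3K/8$ steps on average, and Wald's identity gives the last statement.
\end{proof}

\subsection{The lower bound in Theorem \ref{perthm}}\label{twoblock_sec}

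\begin{proof}[Proof of the lower bound]
Let $c_1\le c_0$ be a sufficiently small constant. If $k\le c_1\sqrt n$, then \eqref{longcycle} gives a $k$-independent mapping with
\[\E[\Per(f)]-\E[\Per(F)]\ge\frac n{2400k}-3\sqrt n\ge\frac{cn}k.\]

Suppose now that $c_1\sqrt n<k\le n/12$. Take $M=2$, so that $|R|=2b\le n/2$. If there are no jumps, let $\pi$ exchange the two blocks; otherwise let $\pi$ be the identity. The probability that there are no jumps is
\begin{equation}\label{nojump}
\prod_{j=1}^{2b}\Big(1-\frac jn\Big)\ge e^{-Ck^2/n}.
\end{equation}
On this event $G$ leads through block $1$ and block $2$ to $r$. Under $G_\pi$, block $1$ leads straight to $r$ and block $2$ is a cycle.

Follow the orbit of $r$ until it first enters $R$ or repeats a point. Let $X$ be the number of distinct points visited before this happens, including $r$, and let $z$ be the point then reached. Given the points visited, $z$ is uniform on those $X$ points together with $R$. The difference $\Per(G_\pi)-\Per(G)$ equals
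\[\begin{cases}b&\text{if $z$ is one of the $X$ points},\\0&\text{if $z$ is in block $1$},\\b-(b-a+1+X)&\text{if }z=\langle2,a\rangle.\end{cases}\]
The sum of these values over all $2b+X$ choices of $z$ is $Xb+\sum_{a=1}^b(a-1-X)=\binom b2$. Also $\E[X]\le n/2b$. By Jensen's inequality, the mean difference given that there are no jumps is at least
\[\frac{\binom b2}{2b+n/2b}\ge\frac{cn}k,\]
where we used $k>c_1\sqrt n$. Multiplying by \eqref{nojump}, and applying Lemma \ref{linelem} and Proposition \ref{wireprop}, completes the proof.
\end{proof}

\appendix
\section{}

We finish with the elementary calculation behind the labelling in Section \ref{rewire_sec}.

\begin{proof}[Proof of Lemma \ref{linelem}]
Start from a uniform mapping $F$, and list the points of $[n]$ as follows. Choose $z_1$ uniformly. For $j<r$, put $z_{j+1}=F(z_j)$ if this point is not yet listed, and otherwise choose $z_{j+1}$ uniformly from the unlisted points. List the remaining $n-r$ points in a uniformly random order. Define $\Pi'(j)=z_j$ and $G'=(\Pi')^{-1}F\Pi'$. Then $G'(j)\le j+1$ for $j<r$.

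Let $\psi$ be any mapping with $\psi(j)\le j+1$ for $j<r$, and let $B=\{j<r:\psi(j)\le j\}$. For any permutation $\omega$,
\begin{align*}
\P(\Pi'=\omega,\ G'=\psi)&=n^{-n}\cdot\frac1n\prod_{j\in B}\frac1{n-j}\cdot\frac1{(n-r)!}\\
&=\frac1{n!}\,n^{-n}\prod_{j\in R\setminus B}(n-j)=\frac1{n!}\,\P(G=\psi).
\end{align*}
So $(\Pi',G')$ has the same law as $(\Pi,G)$, and $\Pi G\Pi^{-1}$ has the law of $F$.
\end{proof}

\end{document}
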